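\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bfseries Infinite sumsets in $U^k(\Phi)$-uniform sets\\ without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez and Radi\'c proved the conjecture of Kra, Moreira, Richter and Robertson on infinite sumsets in $U^k(\Phi)$-uniform sets. We give a short proof that uses no nilsystems and no characteristic factors. Apart from textbook facts, it needs only multiple recurrence and the norm convergence of multiple ergodic averages. The same argument proves the density finite sums theorem. We also recover the sumset theorems of Hern\'andez and Radi\'c with prime summands, obtaining the one for polynomials modulo $1$ directly from Vinogradov's theorem.
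\end{abstract}

\tableofcontents

\section{Introduction}

For $B\subset\N$ and $j\in\N$, write
\[
B^{\oplus j}=\Big\{\sum_{b\in I}b \colon I\subset B,\ |I|=j\Big\}.
\]
The density finite sums theorem of Kra, Moreira, Richter and Robertson \cite{DFS} states that if $A\subset\N$ has positive upper Banach density and $\ell\in\N$, then
\begin{equation}\label{eq:dfs}
B^{\oplus 1}\cup\dots\cup B^{\oplus \ell}\subset A-t
\end{equation}
for some infinite $B\subset \N$ and some $t\in\N$. Hern\'andez and Radi\'c \cite{HR} found hypotheses under which the shift can be dropped, or the summands can be drawn from the set $\P$ of primes. Their motivating result extends a consequence of Vinogradov's equidistribution theorem \cite{Vi}. We state it with one interval for each number of summands.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{HR}}]\label{thm:poly}
Let $Q$ be a real polynomial of degree $k\ge1$ whose leading coefficient is irrational. Given distinct $\ell_1,\dots,\ell_k\in\N$ and non-empty open intervals $U_1,\dots,U_k\subset\T=\R/\Z$, some infinite $P\subset\P$ satisfies $Q(P^{\oplus\ell_i})\subset U_i \pmod 1$ for $i=1,\dots,k$.
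\end{theorem}

Their main theorem, which is the main subject of this paper, settles \cite[Conjecture 3.26]{Problems}. Uniform sets are defined in Section~\ref{sec:uniform}.

\begin{theorem}[{\cite[Theorem 1.2]{HR}}]\label{thm:main}
Let $k\ge2$. Given $U^k(\Phi)$-uniform sets $A_1,\dots,A_k\subset\N$ and distinct $\ell_1,\dots,\ell_k\in\N$, some infinite $B\subset\N$ satisfies $B^{\oplus\ell_i}\subset A_i$ for $i=1,\dots,k$.
\end{theorem}

The case $\ell_i=i$ had been treated in \cite{Problems} for $k=2$ and by Radi\'c \cite{Ra} for all $k$. The proof in \cite{HR} starts from the Host--Kra structure theorem \cite{HK05} and passes to a model with continuous pronilfactors. It proves a fiberwise ergodic decomposition theorem for nilsystems, applies it to Hall--Petresco nilmanifolds, and returns to the original system by means of results from \cite{DFS}. Our proof has none of these steps, and it gives \eqref{eq:dfs} as well (Remark~\ref{rem:dfs}).

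For sums $B_1+\dots+B_k$ of different infinite sets, proofs using only the Kronecker factor were given in \cite{Short} for $k=2$ and by Li and Su \cite{LS} in general; see also \cite{MP} for a model-theoretic approach to infinite sumsets. The extension of \eqref{eq:dfs} to abelian groups by Ackelsberg, Jamneshan and Shalom \cite{AJS} follows the strategy of \cite{DFS} and uses the structure of systems of finite order. We know of no earlier proof of Theorem~\ref{thm:main}, or of \eqref{eq:dfs} for general $\ell$, that avoids higher order structure theory.

Finally, put $N(a,U)=\{n\in\N\colon T^na\in U\}$. This is a \emph{basic Nil-Bohr set} when $a$ is a point and $U$ a non-empty open set in a minimal nilsystem. A \emph{Nil-Bohr set} is a superset of a basic one.

\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 7.5]{HR}}]\label{thm:nil}\leavevmode
\begin{enumerate}
\item[(i)] If $A$ is a Nil-Bohr set, there are $t\in\N$ and an infinite $B\subset\P-1$ with $B^{\oplus j}\subset A-t$ for every $j\in\N$.
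\item[(ii)] If the sets $A_i$ in Theorem~\ref{thm:main} are also basic Nil-Bohr sets, then $B$ can be chosen inside $\P$.
\end{enumerate}
\end{theorem}

In \cite{HR}, part (i) is stated for a bounded number of summands. We do not reprove the structural results on nilsystems in that paper, such as \cite[Theorem 1.4]{HR}.

\subsection{The dynamical tools}

As in \cite{DFS,HR}, the sets are encoded by a point $a$ in a system $(X,\mu,T)$, and the sumset comes from a measure on $X^\ell$ that is \emph{progressive} from $a$. For a typical point $x$, the natural candidate is the limiting distribution $\sigma_x$ of $(T^nx,\dots,T^{\ell n}x)$. The difficulty is that $a$ need not be typical. An insight of \cite{HR} is that the right measure for $a$ comes from a limit of typical ones, since such a limit inherits the identities that uniformity gives almost everywhere.

To find this limit, we regard $\sigma_x$ as a point of a topological dynamical system: the diagonal transformation $T_\Delta$ acts on the compact convex set $K$ of measures invariant under $\tilde T=T\times T^2\times\dots\times T^\ell$. We make two observations about $K$.
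\begin{enumerate}
\item Averages along \emph{every} orbit in $K$ converge uniformly. This is the multiple ergodic theorem for the system $(X^\ell,\sigma,\tilde T)$, where $\sigma$ is the starting point of the orbit. Hence a typical $\sigma_x$ has minimal orbit closure.
\item Every minimal subsystem of $K$ is distal. This follows from the parallelogram law.
\end{enumerate}
In a distal system one can prescribe the limit of an orbit along a given sequence of times. So if $T^{s_i}a\to x$, there is a measure $\sigma$ with $T_\Delta^{s_i}\sigma\to\sigma_x$ along a subsequence. Shortly after time $s_i$ the pair $(a,\sigma)$ behaves like the typical pair $(x,\sigma_x)$, and this makes $\sigma$ progressive from $a$.

The remaining ideas are borrowed. Progressive measures, the inductive construction of $B$, and the use of multiple recurrence for $\tilde T$ to obtain recurrence for $T_\Delta$ come from \cite{DFS}. Distality was used to match a prescribed point with a point of a factor by Host and Kra \cite{HK09}, and then in \cite{Sumsets}. The exchange of averages \eqref{eq:fubini} is the Fubini principle of Bergelson and Leibman \cite{BL}. Descriptions of the measures $\sigma_x$ through nilsystems, which we do not use, are in \cite{Zi,HSY}.

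\section{Preliminaries}

\subsection{Dynamical systems}

A \emph{topological system} $(X,T)$ is a compact metric space with a homeomorphism. Adding an invariant measure gives a \emph{system} $(X,\mu,T)$, which need not be ergodic. Measures are Borel probability measures, with the weak$^*$ topology, and functions are real valued. We write $Tf=f\circ T$, $T\mu$ for the pushforward of $\mu$, and $T_\Delta=T\times\dots\times T$ on any power of $X$.

Let $\omega(a)$ be the set of limits of sequences $T^{s_i}a$ with $s_i\to+\infty$. Given a F\o lner sequence $\Phi$ in $\N$, every point $a$ is generic for some invariant measure $\mu$ along a subsequence of $\Phi$, and then $\supp\mu\subset\omega(a)$.

If a point returns to each of its neighborhoods with bounded gaps, its orbit closure is minimal. A topological system is \emph{distal} if sequences $T^{n_i}x$ and $T^{n_i}y$ can have a common limit only when $x=y$.

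\begin{lemma}\label{lem:ellis}
Let $(Y,S)$ be distal, $y\in Y$, and $(s_i)$ a sequence of integers. There is $y_0\in Y$ such that $S^{s_i}y_0\to y$ along a subsequence.
\end{lemma}

\begin{proof}
By Ellis's theorem \cite{El}, the closure of $\{S^n\colon n\in\Z\}$ in the compact space $Y^Y$ is a group of bijections. Take a cluster point $p$ of $(S^{s_i})$ and put $y_0=p^{-1}(y)$.
\end{proof}

\subsection{Multiple ergodic averages}

Let $[N]=\{1,\dots,N\}$, and let $\E_{n\in I}$ be the average over a finite set $I$. If the averages of $(u_n)_{n\in\Z^r}$ converge to the same limit along all F\o lner sequences in $\Z^r$, we denote the limit by $\E_{n\in\Z^r}u_n$, or just $\E_nu_n$. For $r=1$ this implies $\E_{n\in I}u_n\to\E_nu_n$ as the length of the interval $I$ tends to infinity, uniformly in its position.

We use the following two theorems. Neither of the cited proofs involves nilsystems.

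\begin{theorem}[{Norm convergence; a case of \cite[Theorem 1.1]{Au}}]\label{thm:conv}
For any system, any $f_1,\dots,f_d\in L^\infty(\mu)$ and any homomorphisms $L_1,\dots,L_d\colon\Z^r\to\Z$, the limit $\E_{n\in\Z^r}\prod_{i}T^{L_i(n)}f_i$ exists in $L^2(\mu)$.
\end{theorem}

\begin{theorem}[{Multiple recurrence \cite{F77}}]\label{thm:rec}
For any system, any $d\in\N$ and any measurable $f\colon X\to[0,1]$ with $\int f\diff\mu>0$, we have $\E_n\int\prod_{m=0}^dT^{mn}f\diff\mu>0$.
\end{theorem}

Split the variables in Theorem~\ref{thm:conv} as $n=(u,v)$, and let $c(u,v)=\int\prod_iT^{L_i(u,v)}f_i\diff\mu$. Then
\begin{equation}\label{eq:fubini}
\E_u\E_v\,c(u,v)=\E_{(u,v)}\,c(u,v)=\E_v\E_u\,c(u,v).
\end{equation}
Indeed, the inner limits exist by the same theorem, and one can compute the middle term along products of F\o lner sets in which one factor grows sufficiently fast.

\subsection{Uniformity seminorms}\label{sec:uniform}

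For a bounded real sequence $\phi$, let $\Delta_h\phi(n)=\phi(n)\phi(n+h)$. Suppose that $\phi$ \emph{admits correlations} along $\Phi$, meaning that every finite product of its shifts has a limiting average along $\Phi$. Its local uniformity seminorms \cite{HK09} are given by
\[
\norm{\phi}_{U^k(\Phi)}^{2^k}=\lim_{H_k\to\infty}\E_{h_k\in[H_k]}\cdots\lim_{H_1\to\infty}\E_{h_1\in[H_1]}\lim_{N\to\infty}\E_{n\in\Phi_N}\Delta_{h_1}\cdots\Delta_{h_k}\phi(n).
\]
A set $A$ is \emph{$U^k(\Phi)$-uniform} if $\one_A$ admits correlations along $\Phi$, its density $\mathrm d_\Phi(A)$ is positive, and $\norm{\one_A-\mathrm d_\Phi(A)}_{U^k(\Phi)}=0$.

In a system, put $\Delta_hf=f\cdot T^hf$ and
\[
\beta_f(c_1,\dots,c_k)=\E_{h\in\Z^k}\int\Delta_{c_1h_1}\cdots\Delta_{c_kh_k}f\diff\mu,
\qquad \norm f_{U^k(\mu)}^{2^k}=\beta_f(1,\dots,1).
\]
The function $\beta_f$ is symmetric. By \eqref{eq:fubini} its variables can be averaged one at a time, in any order. The first such average is non-negative, because $\E_h\int\Delta_{ch}g\diff\mu=\norm{\E_hT^{ch}g}_2^2$ by the mean ergodic theorem.

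Suppose that $a$ is generic for $\mu$ along a subsequence of $\Phi$, that $f\in C(X)$, and that $\phi(n)=f(T^na)$ admits correlations along $\Phi$. Comparing the definitions gives
\begin{equation}\label{eq:corr}
\norm f_{U^k(\mu)}=\norm\phi_{U^k(\Phi)}.
\end{equation}

The next lemma is standard \cite{HK05,Le}. We prove it because our systems may be non-ergodic.

\begin{lemma}\label{lem:vn}
Let $k\ge2$, let $c_1,\dots,c_k$ be distinct non-zero integers, and let $f_1,\dots,f_k\in L^\infty(\mu)$. If $\norm{f_i}_{U^k(\mu)}=0$ for some $i$, then $\E_n\prod_iT^{c_in}f_i=0$.
\end{lemma}

\begin{proof}
We may assume that the seminorm of $f_1$ vanishes and that all $|f_i|\le1$. For any $k\geq 1$ and any functions bounded by $1$, we claim that
\[
\Big\|\E_n\prod_{i=1}^kT^{c_in}f_i\Big\|_2^{2^k}\le\beta_{f_1}(c_1,c_1-c_2,\dots,c_1-c_k).
\]
For $k=1$ this is an equality. For $k\ge2$, van der Corput's inequality, composition with $T^{-c_kn}$ and Cauchy--Schwarz give
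\[
\Big\|\E_n\prod_{i=1}^kT^{c_in}f_i\Big\|_2^2\le\limsup_{H\to\infty}\E_{h\in[H]}\Big\|\E_n\prod_{i=1}^{k-1}T^{(c_i-c_k)n}\Delta_{c_ih}f_i\Big\|_2 ,
\]
and the claim follows by induction and H\"older's inequality.

Now let $e_1,\dots,e_k$ be non-zero integers. In $\beta_f(1,e_2,\dots,e_k)$, averaging over $h_2$ leaves a non-negative function of the other variables. Restricting $h_1$ to multiples of $e_1$ therefore gives $\beta_f(e_1,e_2,\dots,e_k)\le|e_1|\,\beta_f(1,e_2,\dots,e_k)$. By symmetry, $\beta_f(e_1,\dots,e_k)\le|e_1\cdots e_k|\,\norm f_{U^k(\mu)}^{2^k}$, which finishes the proof.
\end{proof}

\section{A distal system of measures}\label{sec:distal}

Fix a system $(X,\mu,T)$ and $\ell\in\N$. Put $L=\ell!$ and $\tilde T=T\times T^2\times\dots\times T^\ell$. Let $K$ be the compact convex metrizable space of $\tilde T$-invariant measures on $X^\ell$. As $T_\Delta$ commutes with $\tilde T$, it acts on $K$ by an affine homeomorphism.

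For $f\in C(X)$, let $f^{[j]}(y)=f(y_j)$. A product function $F=f_1\otimes\dots\otimes f_\ell$ satisfies
\begin{equation}\label{eq:key}
T_\Delta^{Ln}F=\prod_{j=1}^\ell\tilde T^{(L/j)n}f_j^{[j]} .
\end{equation}

\subsection{Orbits and minimal subsystems}

\begin{lemma}\label{lem:uniform}
For every $\sigma\in K$ and $\phi\in C(K)$, the averages $\E_{n\in I}\phi(T_\Delta^n\sigma)$ over intervals $I\subset\Z$ converge as $|I|\to\infty$, uniformly in the position of $I$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, we may take $\phi(\rho)=\prod_{i=1}^m\int F_i\diff\rho$, where $F_i=f_{i1}\otimes\dots\otimes f_{i\ell}$ with $f_{ij}\in C(X)$. Consider $(X^\ell)^m$ with the measure $\sigma^m$ and the transformation $R=\tilde T\times\dots\times\tilde T$, which preserves it. Let $g_{ij}$ be $f_{ij}$ evaluated at the coordinate $(i,j)$. By \eqref{eq:key},
\[
\phi(T_\Delta^{Ln}\sigma)=\int\prod_{i,j}R^{(L/j)n}g_{ij}\diff\sigma^m .
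\]
Thus $\E_n\phi(T_\Delta^{Ln}\sigma)$ exists by Theorem~\ref{thm:conv}. Apply this to $T_\Delta^r\sigma$ for $0\le r<L$, and split $I$ into residue classes modulo $L$.
\end{proof}

\begin{lemma}\label{lem:distal}
Every minimal subsystem $M$ of $(K,T_\Delta)$ is distal.
\end{lemma}

\begin{proof}
Let $\sigma,\tau\in M$, and suppose that $T_\Delta^{n_i}\sigma$ and $T_\Delta^{n_i}\tau$ both tend to $\nu\in M$. We show by induction on $j$ that $\sigma$ and $\tau$ have the same marginal on the first $j$ coordinates. There is nothing to prove for $j=0$.

Assume that they have a common marginal $\theta$ on the first $j-1$ coordinates. Fix $f\in C(X)$, and let $g_\sigma,g_\tau\in L^2(\theta)$ be the conditional expectations of $f(y_j)$ given $y_1,\dots,y_{j-1}$ under the two measures. We must show that $g_\sigma=g_\tau$. For $\rho\in K$, consider the mean square prediction error
\[
v(\rho)=\inf_{g\in C(X^{j-1})}\int\big(f(y_j)-g(y_1,\dots,y_{j-1})\big)^2\diff\rho(y),
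\]
where $g$ is a constant if $j=1$. As an infimum of continuous affine functions, $v$ is concave and upper semicontinuous.

On $K$, the map $T_\Delta^j$ acts in the same way as $T_\Delta^j\tilde T^{-1}$. The latter fixes the coordinate $y_j$ and applies a homeomorphism to each other coordinate, so it preserves $v$. Hence
\[
V(\rho)=\sum_{r=0}^{j-1}v(T_\Delta^r\rho)
\]
is $T_\Delta$-invariant and upper semicontinuous. In particular, $V(\rho)\le V(\rho')$ whenever $\rho'$ lies in the orbit closure of $\rho$. It follows that $V$ is constant on $M$, say equal to $c$. Since $T_\Delta^{n_i}\frac{\sigma+\tau}2\to\nu$, it also follows that $V(\frac{\sigma+\tau}2)\le c$.

On the other hand, $v(\sigma)=\int f(y_j)^2\diff\sigma-\norm{g_\sigma}_{L^2(\theta)}^2$. The same formula holds for $\tau$, and for $\frac{\sigma+\tau}2$ with the conditional expectation $\frac{g_\sigma+g_\tau}2$. By the parallelogram law,
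\[
v\Big(\frac{\sigma+\tau}2\Big)=\frac{v(\sigma)+v(\tau)}2+\frac14\norm{g_\sigma-g_\tau}_{L^2(\theta)}^2 .
\]
The other summands of $V$ are concave, so $V(\frac{\sigma+\tau}2)\ge c+\frac14\norm{g_\sigma-g_\tau}_{L^2(\theta)}^2$. Therefore $g_\sigma=g_\tau$.
\end{proof}

\subsection{The measures of typical points}

By Theorem~\ref{thm:conv} and a diagonal argument over a countable dense subset of $C(X^\ell)$, there are $N_i\to\infty$ such that
\[
\sigma_x=\lim_{i\to\infty}\E_{n\in[N_i]}\,\delta_{(T^nx,T^{2n}x,\dots,T^{\ell n}x)}
\]
exists for almost every $x$. The set where it exists is Borel and $T$-invariant. On this set $x\mapsto\sigma_x$ is a Borel map into $K$, and $\sigma_{Tx}=T_\Delta\sigma_x$. For $f_1,\dots,f_\ell\in C(X)$,
\begin{equation}\label{eq:sigma}
\int f_1\otimes\dots\otimes f_\ell\diff\sigma_x=\Big(\E_n\prod_{j=1}^\ell T^{jn}f_j\Big)(x)\quad\text{for almost every }x.
\end{equation}
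Let $W\subset K$ be the support of the distribution of $\sigma_x$. It is $T_\Delta$-invariant, and any closed condition satisfied by almost every $\sigma_x$ is satisfied by every member of $W$.

\begin{proposition}\label{prop:distal}
For almost every $x$, the orbit closure of $\sigma_x$ under $T_\Delta$ is a distal subsystem of $W$.
\end{proposition}

\begin{proof}
Choose countably many non-negative $\phi\in C(K)$ such that the sets $\{\phi>0\}$ form a base for the topology. By Birkhoff's theorem, almost every $x$ has the following property: for each of these $\phi$ with $\phi(\sigma_x)>0$, the limit of $\E_{n\in[N]}\phi(\sigma_{T^nx})$ is positive. By Lemma~\ref{lem:uniform}, the average of $\phi(T_\Delta^n\sigma_x)$ is then positive on every sufficiently long interval. So $\sigma_x$ returns to each of its neighborhoods with bounded gaps. Its orbit closure is thus minimal, and it is distal by Lemma~\ref{lem:distal}. It lies in $W$ whenever $\sigma_x$ does.
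\end{proof}

\section{Progressive measures}

\subsection{From progressive measures to sumsets}

The following definition and lemma are adapted from \cite{DFS}.

\begin{definition}\label{def:prog}
Let $a\in X$ and $D\subset\N$. A measure $\sigma$ on $X^\ell$ is \emph{progressive from $a$ along $D$} if the following holds. Whenever $f_1,\dots,f_\ell\colon X\to[0,1]$ are continuous and $F=f_1\otimes\dots\otimes f_\ell$ has $\int F\diff\sigma>0$, infinitely many $b\in D$ satisfy
\begin{equation}\label{eq:prog}
\int F(y_1,\dots,y_\ell)\,F(T^ba,T^by_1,\dots,T^by_{\ell-1})\diff\sigma(y)>0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $\sigma$ be progressive from $a$ along each of $D_1,D_2,\dots$, and let $F$ be as in Definition~\ref{def:prog}. There is $B=\{b_1<b_2<\cdots\}$ with $b_n\in D_n$ such that $f_j(T^ma)>0$ for all $j\le\ell$ and $m\in B^{\oplus j}$.
\end{lemma}

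\begin{proof}
Put $f_j=1$ for $j>\ell$, and $b_I=\sum_{i\in I}b_i$. Once $b_1,\dots,b_n$ are chosen, let
\[
f_{j,n}=\prod_{I\subset[n]}T^{b_I}f_{j+|I|},\qquad F_n=f_{1,n}\otimes\dots\otimes f_{\ell,n}.
\]
Thus $F_0=F$ and $f_{j,n+1}=f_{j,n}\cdot T^{b_{n+1}}f_{j+1,n}$. If $\int F_n\diff\sigma>0$, choose $b_{n+1}\in D_{n+1}$, larger than the earlier terms, satisfying \eqref{eq:prog} for $F_n$. That inequality reads
\[
f_{1,n}(T^{b_{n+1}}a)\int F_{n+1}\diff\sigma>0.
\]
The second factor lets the construction continue. The first gives $f_{|I|}(T^{b_I}a)>0$ for every $I$ with $\max I=n+1$.
\end{proof}

\subsection{Existence of progressive measures}

Call $q\in\N$ \emph{admissible} if every $T^q$-invariant function in $L^2(\mu)$ is $T$-invariant. Theorem~\ref{thm:main} needs only $q=1$, which is always admissible. For $F\in C(X^\ell)$, define $\partial F\in C(X^{\ell+1})$ by
\[
\partial F(y_0,\dots,y_\ell)=F(y_0,\dots,y_{\ell-1})-F(y_1,\dots,y_\ell).
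\]

\begin{lemma}\label{lem:shift}
For almost every $x$, all admissible $q$ and all $F\in C(X^\ell)$,
\[
\liminf_{H\to\infty}\big\|\E_{h\in[H]}T_\Delta^{qh}\partial F\big\|_{L^2(\delta_x\times\sigma_x)}=0 .
\]
\end{lemma}

\begin{proof}
By uniform approximation from a countable family, it is enough to treat one $q$ and one linear combination $F$ of product functions. Let $u_n(x)=F(x,T^nx,\dots,T^{(\ell-1)n}x)$ and $w_n=u_n-T^nu_n$, so that $w_n(x)=\partial F(x,T^nx,\dots,T^{\ell n}x)$. The function $\E_hT^{qh}u_n$ is $T$-invariant, and hence $\E_hT^{qh}w_n=0$ for every $n$.

The measure $\lambda=\int\delta_x\times\sigma_x\diff\mu(x)$ is $T_\Delta$-invariant. The mean ergodic theorem, \eqref{eq:sigma} and \eqref{eq:fubini} give, in turn,
\begin{align*}
\lim_{H\to\infty}\big\|\E_{h\in[H]}T_\Delta^{qh}\partial F\big\|_{L^2(\lambda)}^2
&=\E_h\int\partial F\cdot T_\Delta^{qh}\partial F\diff\lambda\\
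&=\E_h\E_n\int w_n\cdot T^{qh}w_n\diff\mu
=\E_n\E_h\int w_n\cdot T^{qh}w_n\diff\mu=0 .
\end{align*}
Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{thm:dyn}
Let $(X,\mu,T)$ be a system and let $a\in X$ satisfy $\supp\mu\subset\omega(a)$. For almost every $x$ there is $\sigma\in W$, with $\sigma_x\in\omega(\sigma)$, that is progressive from $a$ along $q\N$ for every admissible $q$.
\end{theorem}

\begin{proof}
Take $x\in\supp\mu$ such that Proposition~\ref{prop:distal} and Lemma~\ref{lem:shift} hold at every point of its orbit. Choose $s_i\to\infty$ with $T^{s_i}a\to x$. Lemma~\ref{lem:ellis}, applied to the orbit closure of $\sigma_x$, provides $\sigma\in W$ such that, after passing to a subsequence,
\begin{equation}\label{eq:match}
T_\Delta^{s_i}(\delta_a\times\sigma)\longrightarrow\delta_x\times\sigma_x .
\end{equation}
In particular $\sigma_x\in\omega(\sigma)$.

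Fix an admissible $q$. Passing to a further subsequence and replacing $(x,s_i)$ by $(T^rx,s_i+r)$ for a suitable $r$, we may assume in \eqref{eq:match} that $q\mid s_i$ for all $i$. Let $F$ be as in Definition~\ref{def:prog}. Denote the integral in \eqref{eq:prog} by $J(b)$, and put $J_0(b)=\int F\cdot T_\Delta^bF\diff\sigma\ge0$.

Since $0\le F\le f_j^{[j]}\le1$, identity \eqref{eq:key} gives
\[
J_0(qLn)\ge\int\prod_{m=0}^L\tilde T^{mqn}F\diff\sigma .
\]
By Theorem~\ref{thm:rec} for $(X^\ell,\sigma,\tilde T^q)$, the averages of the right side over all sufficiently long intervals are bounded away from zero. So there are $\eta>0$ and $H_0$ with
\[
\E_{h\in[H]}J_0(s_i+qh)\ge\eta\qquad\text{for all $H\ge H_0$ and all $i$.}
\]

By Lemma~\ref{lem:shift}, we can fix $H\ge H_0$ such that the continuous function $G=\E_{h\in[H]}T_\Delta^{qh}\partial F$ has $\int|G|\diff(\delta_x\times\sigma_x)<\eta$. Now $J(b)-J_0(b)=\int F(y)\,(T_\Delta^b\partial F)(a,y)\diff\sigma(y)$. Hence, by \eqref{eq:match},
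\[
\big|\E_{h\in[H]}(J-J_0)(s_i+qh)\big|\le\int|G|\diff\big(T_\Delta^{s_i}(\delta_a\times\sigma)\big)<\eta
\]
for all large $i$. For each such $i$, some $h\in[H]$ has $J(s_i+qh)>0$.
\end{proof}

\section{Proofs of the combinatorial results}

\subsection{Sumsets in \texorpdfstring{$U^k(\Phi)$}{Uk}-uniform sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the shift on $X=(\{0,1\}^k)^\Z$, let $a(n)=(\one_{A_1}(n),\dots,\one_{A_k}(n))$, and let $E_i$ be the clopen set $\{x\colon x(0)_i=1\}$. Then $A_i=N(a,E_i)$. Take $\mu$ for which $a$ is generic along a subsequence of $\Phi$. By \eqref{eq:corr}, $\norm{\one_{E_i}-\mathrm d_\Phi(A_i)}_{U^k(\mu)}=0$ for every $i$.

Put $\ell=\max_i\ell_i$ and $F(y)=\prod_i\one_{E_i}(y_{\ell_i})$. Lemma~\ref{lem:vn} lets us replace each $\one_{E_i}$ in \eqref{eq:sigma} by its mean, so
\[
\int F\diff\sigma=\prod_{i=1}^k\mathrm d_\Phi(A_i)
\]
when $\sigma=\sigma_x$, for almost every $x$. Since $F$ is continuous, this identity holds for every $\sigma\in W$, and its right side is positive. By Theorem~\ref{thm:dyn}, some $\sigma\in W$ is progressive from $a$ along $\N$. Lemma~\ref{lem:greedy} now gives the set $B$.
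\end{proof}

\begin{remark}\label{rem:dfs}
To prove \eqref{eq:dfs}, write $A=N(a,E)$ in the same way, with $a$ generic for a measure $\mu$ such that $\mu(E)>0$. By \eqref{eq:sigma} and Theorem~\ref{thm:rec}, we have $\sigma_x(E^\ell)>0$ on a set of $x$ of positive measure. Theorem~\ref{thm:dyn} then gives a progressive $\sigma$ and $t\in\N$ with $(T_\Delta^t\sigma)(E^\ell)>0$. Apply Lemma~\ref{lem:greedy} with every $f_j$ equal to $T^t\one_E$.
\end{remark}

\subsection{Sumsets with prime summands}

Following \cite{DFS}, call $(x_0,\dots,x_\ell)$ an \emph{Erd\H os progression along $D$} if there are $s_n\in D$ with $s_n\to\infty$ and $T^{s_n}x_{j-1}\to x_j$ for $j=1,\dots,\ell$. In that case the point mass at $(x_1,\dots,x_\ell)$ is progressive from $x_0$ along $D$. So for any neighborhoods $V_j$ of $x_j$, Lemma~\ref{lem:greedy} gives
\begin{equation}\label{eq:erdos}
\text{an infinite $B\subset D$ with $B^{\oplus j}\subset N(x_0,V_j)$ for $j=1,\dots,\ell$.}
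\end{equation}

For polynomials, such a progression can be written down explicitly. We use only Vinogradov's theorem \cite{Vi}: a non-constant real polynomial with irrational leading coefficient is equidistributed modulo $1$ along the primes.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\alpha_0$ be the leading coefficient of $Q$. Choose $\alpha_1,\dots,\alpha_{k-1}$ so that $1,\alpha_0,\dots,\alpha_{k-1}$ are rationally independent. By interpolation, choose a real polynomial $R$ of degree at most $k$ with $R(0)=0$ and $Q(0)+R(\ell_i)\in U_i\pmod1$ for all $i$. Put
\[
H(m,j)=Q(m)+\sum_{r=1}^{k-1}\alpha_rm^{k-r}j^r+R(j).
\]
Then $H(m,0)=Q(m)$ and $H(0,\ell_i)\in U_i\pmod 1$. As $H$ has total degree $k$, we can write
\[
H(m,j+1)-H(m,j)=\sum_{e+r<k}\gamma_{e,r}m^ej^r,\qquad
H(m+n,j)-H(m,j)=\sum_{e+r<k}c_{e,r}(n)m^ej^r .
\]
Here $c_{e,r}$ is a polynomial of degree $k-e-r\ge1$ with leading coefficient $\binom{k-r}{e}\alpha_r$. Those of a given degree have different indices $r$. Hence every non-trivial integer combination of the $c_{e,r}$ is non-constant and has irrational leading coefficient.

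By Vinogradov's theorem and Weyl's criterion, there are primes $p_n\to\infty$ with $c_{e,r}(p_n)\to\gamma_{e,r}\pmod1$ for all $e,r$. Thus $H(m+p_n,j)\to H(m,j+1)\pmod1$ for all integers $m,j$. So the points $x_j=(H(m,j)\bmod1)_{m\in\Z}$, for $0\le j\le\max_i\ell_i$, form an Erd\H os progression along $\P$ for the shift on $\T^\Z$. Apply \eqref{eq:erdos} with $V_{\ell_i}=\{x\colon x(0)\in U_i\}$ and the other $V_j$ equal to $\T^\Z$.
\end{proof}

It remains to prove Theorem~\ref{thm:nil}, whose statement involves nilsystems. A \emph{nilsystem} is a translation on a compact quotient of a nilpotent Lie group by a discrete subgroup. We use these standard facts \cite{HK18}.
\begin{itemize}
\item Nilsystems are distal, their finite products are nilsystems, and their orbit closures are minimal nilsystems.
\item A minimal nilsystem is uniquely ergodic. It has a finite number $\kappa$ of connected components, which $T$ permutes cyclically. On each component, $T^{\kappa m}$ is minimal and uniquely ergodic for every $m\in\N$.
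\end{itemize}
We also use that factor maps between minimal distal systems are open \cite{F63}.

The arithmetic input, which is also used in \cite{HR}, is due to Green and Tao \cite{GT10,GT12}; we take it in the form given by \cite[Proposition 7.3]{BLS}. Let $M=\prod_{p<w}p$, let $\varphi$ be Euler's function, and let $\Lambda'(n)=\one_\P(n)\log n$. For any nilsystem $(Y,S)$, point $y\in Y$ and Lipschitz function $f$,
\begin{equation}\label{eq:gt}
\lim_{w\to\infty}\limsup_{N\to\infty}\Big|\E_{n\in[N]}\Big(\frac{\varphi(M)}M\Lambda'(Mn+1)-1\Big)f(S^{Mn}y)\Big|=0 .
\end{equation}

\begin{lemma}\label{lem:primes}
Let $(Y,S)$ be a nilsystem, and suppose that $S^{b_n}y\to y'$ for integers $b_n$ with $n!\mid b_n$. Then every neighborhood of $y'$ contains $S^{p-1}y$ for infinitely many primes $p$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is the orbit closure of $y$, with $\kappa$ components. Since $\kappa\mid b_n$ for large $n$, the points $y$ and $y'$ lie in the same component. Let $\nu$ be the $S^\kappa$-invariant measure on it. Take a Lipschitz $f\ge0$ supported in the given neighborhood with $f(y')>0$. Keeping only the terms with $\kappa\mid n$ gives
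\[
\liminf_{N\to\infty}\E_{n\in[N]}f(S^{Mn}y)\ge\frac1\kappa\int f\diff\nu>0 .
\]
This bound does not depend on $M$. By \eqref{eq:gt}, for large $w$ there are infinitely many $n$ with $Mn+1$ prime and $f(S^{Mn}y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}(i)]
Let $A\supset N(a,U)$, and choose $t\in\N$ with $x=T^ta\in U$. Put $U_0=U$. By Lemma~\ref{lem:primes} with $y=y'=x$, we can choose successively $b_1<b_2<\cdots$ in $\P-1$ such that the open sets $U_n=U_{n-1}\cap T^{-b_n}U_{n-1}$ contain $x$. Every finite sum of distinct $b_n$ then lies in $N(x,U)\subset A-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}(ii)]
Passing to an orbit closure in a product, write $A_i=N(a,U_i)$ with all $U_i$ open in one minimal nilsystem $(X,\mu,T)$. Let $X$ have $\kappa$ components, and let $X_0$ be the one containing $a$. Put $S=T^\kappa$, $\ell=\max_i\ell_i$ and $V_i=X_0\cap T^{-\ell_i}U_i$. For the system $(X_0,\kappa\mu|_{X_0},S)$ every $q$ is admissible. Let $\sigma\in W$ be given by Theorem~\ref{thm:dyn} for this system and the point $a$.

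\medskip
\noindent\underline{Claim:} The sets $O_m=\{y\in X_0^\ell\colon y_{\ell_i}\in V_i\text{ for }i\le m\}$ have positive $\sigma$-measure for $0\le m\le k$.

\medskip
Some care is needed because the boundary of $V_i$ may have positive measure. The case $m=0$ is trivial, so assume $\sigma(O_{m-1})>0$. For $i<m$, choose continuous $g_i\ge0$ on $X$ with $\{g_i>0\}=V_i$. Let $g\ge\one_{T^{-\ell_m}U_m}$ be continuous.

Along a subsequence of $\Phi$, the point $(a,\one_{A_m})\in X\times\{0,1\}^\Z$ is generic for a measure $\hat\mu$ with first marginal $\mu$. The function $e(x,u)=u(\ell_m)$ satisfies $e(x,u)\le g(x)$ on the forward orbit of this point, hence $\hat\mu$-almost everywhere. Also $\norm{e-\mathrm d_\Phi(A_m)}_{U^k(\hat\mu)}=0$, by \eqref{eq:corr} and the shift invariance of the seminorm. Apply Lemma~\ref{lem:vn} with the exponents $\kappa\ell_i$, using the constant function $1$ for $i>m$. Together with \eqref{eq:sigma}, it shows that
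\[
\int g(y_{\ell_m})\prod_{i<m}g_i(y_{\ell_i})\diff\rho\ \ge\ \mathrm d_\Phi(A_m)\int\prod_{i<m}g_i(y_{\ell_i})\diff\rho
\]
when $\rho=\sigma_x$, for almost every $x\in X_0$. The inequality therefore holds for $\rho=\sigma$, where its right side is positive. Letting $g$ decrease to the indicator of the closure of $T^{-\ell_m}U_m$, we find $y\in O_{m-1}\cap\supp\sigma$ with $y_{\ell_m}\in\overline{V_m}$.

The orbit closure $Y$ of $y$ under $S\times S^2\times\dots\times S^\ell$ is minimal and distal, and it lies in $\supp\sigma$. The coordinate $\ell_m$ defines a factor map from $Y$ onto the minimal system $(X_0,S^{\ell_m})$, so this map is open. The image of $Y\cap O_{m-1}$ is then a neighborhood of $y_{\ell_m}$, and it meets $V_m$. Thus the open set $O_m$ meets $\supp\sigma$, which proves the claim.

\medskip
By the claim, we can choose $F$ as in Definition~\ref{def:prog} with $\supp f_{\ell_i}\subset V_i$ for every $i$. Apply Lemma~\ref{lem:greedy} to $S$ with $D_n=n!\N$, obtaining $(b_n)$. Put $x_0=a$, and pass to a subsequence along which the successive limits $x_j=\lim_nS^{b_n}x_{j-1}$ exist for $j=1,\dots,\ell$. Each $x_j$ lies in the closure of $\{S^ma\colon m\in B^{\oplus j}\}$, so $x_{\ell_i}\in V_i$.

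By Lemma~\ref{lem:primes} for the nilsystem $(X^\ell,T_\Delta)$, the tuple $(x_0,\dots,x_\ell)$ is an Erd\H os progression for $T$ along $\P-1$. Now \eqref{eq:erdos} gives an infinite $C\subset\P-1$ with $C^{\oplus\ell_i}\subset N(a,V_i)\subset A_i-\ell_i$ for all $i$. The set $C+1\subset\P$ is as required.
\end{proof}

\end{document}
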